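\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Vanishing cycles and smoothness]{Vanishing cycles and smoothness\\ in residue characteristic $p$}
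\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of A'Campo, a holomorphic function on a complex manifold has
vanishing cycles at each of its critical points. We decide whether this
smoothness criterion holds for regular schemes over a discrete valuation ring
of residue characteristic $p$, when the singularities are not isolated. We
prove that it holds along every component of the critical locus whose
transversal Milnor number is less than $p$, and that this bound is optimal, in
equal and in mixed characteristic. As applications, we construct regular
projective schemes with no vanishing cycles and with a singular normal special
fibre, and a surface which has a regular projective model with no vanishing
cycles but does not have potentially good reduction.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Milnor} J. Milnor showed that the local fibre of a holomorphic
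function $f\colon(\C^{n+1},x)\to(\C,0)$ with an isolated critical point is
homotopy equivalent to a bouquet of $\mu$ spheres, where $\mu>0$ is the
colength of the Jacobian ideal. Thus an isolated critical point always produces
vanishing cycles.

For an arbitrary critical point, N. A'Campo proved in \cite{ACampo} that the
Lefschetz number of the monodromy is zero, and L\^e D\~ung Tr\'ang proved in
\cite{Le} that the monodromy can be represented by a map with no fixed point.
A self-map of an acyclic space has Lefschetz number $1$, so one obtains:

\begin{theorem}[\textit{cf.} \cite{ACampo} and {\cite[Proposition 14]{BK}}]\label{acampo}
A non-constant holomorphic function on a connected complex manifold which has
no vanishing cycles is a submersion.
\end{theorem}

This is a converse to the local acyclicity of smooth morphisms, and it makes
sense in arithmetic geometry. Throughout the paper $\OO$ is a complete discrete
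valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically
closed residue field $k$ of characteristic $p>0$, and $S=\Spec\OO$. A
\emph{degeneration} is a flat separated morphism of finite type
$f\colon X\to S$, of pure relative dimension $n$, such that $X$ is regular and
$X_K$ is smooth. Its \emph{critical locus} $\Sigma\subset X_k$ is the set of
points where $f$ is not smooth. We say that $f$ \emph{has no vanishing cycles}
if $R\Phi_f(\F_\ell)=0$ for every prime $\ell\neq p$. The question is:
\begin{quote}
\emph{Is a degeneration with no vanishing cycles smooth?}
\end{quote}

When $\Sigma$ is finite the answer is yes. It follows from the arithmetic
version of Milnor's formula, which P. Deligne conjectured and proved in equal
characteristic in \cite{SGA7}, and which D. Beraldo and M. Pippi proved in
general in \cite{BP} (see also \cite{Orgogozo}). That formula does not apply
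when $\dim\Sigma>0$. Neither do the proofs of Theorem \ref{acampo}, which rely
on complex topology, or on resolution of singularities and tame ramification.

We answer the question for critical loci of any dimension. The answer depends
on the \emph{transversal Milnor number} $\mu(Z)\geq1$ of an irreducible
component $Z$ of $\Sigma$, which is the colength of a relative Jacobian ideal
at the generic point of $Z$ (Definition \ref{defmu}).

\begin{theorem}\label{main}
Let $f\colon X\to S$ be a degeneration, let $Z$ be an irreducible component of
its critical locus, and let $\bar\xi$ be a geometric generic point of $Z$.
Assume that $\mu(Z)<p$. Then, for every prime $\ell\neq p$, the complex
$R\Phi_f(\F_\ell)_{\bar\xi}$ has cohomology only in degree $n-\dim Z$, and that
cohomology has dimension $\mu(Z)$. In particular it is not zero.
\end{theorem}

Without the bound the answer is no. This remains so for projective
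degenerations with a normal special fibre, and for unramified rings $\OO$:

\begin{theorem}\label{failure}
The following hold for every ring $\OO$ as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n\geq3$ there is a projective degeneration of relative
dimension $n$ with no vanishing cycles, whose special fibre is normal and
singular. Its critical locus $Z$ is irreducible and $\mu(Z)=p$.
\item There is a projective degeneration $X\to S$ of relative dimension $2$
with no vanishing cycles and with integral special fibre, such that $X_K$ has
no smooth proper model over the ring of integers of any finite extension
of~$K$.
\end{enumerate}
\end{theorem}

Here models are schemes. The dimensions in Theorem \ref{failure} are the
smallest possible, since normal surfaces and reduced curves have isolated
singularities. The local equation behind (i) is
\[
uv=zx^p-\pi,\qquad z\ \text{invertible}.
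\]

Over $\C$, J. Fern\'andez de Bobadilla and J. Koll\'ar conjectured a global
form of Theorem \ref{acampo} in \cite[Conjecture 3]{BK}. Counterexamples to its
homological version were found by M. Corr\^ea and J. Koll\'ar \cite{CK} (see
also \cite{CKSW}). In their examples the complex of vanishing cycles is not
zero, as Theorem \ref{acampo} requires, and only its hypercohomology vanishes.
In Theorem \ref{failure} the complex itself is zero.

To prove Theorem \ref{main} we regard $X$, near the generic point of $Z$, as an
isolated singularity over a larger discrete valuation ring with imperfect
residue field. Following Deligne's argument in \cite[\S3]{Finitude}, the
vanishing cycles of $f$ are the invariants of a pro-$p$ group acting on the
vanishing cycles of that isolated singularity. The arithmetic Milnor formula
requires a perfect residue field, and passing to one may kill the very action
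that we need to control. In Section \ref{slices} we make this passage without
losing any part of the Galois group. The idea is J. Borger's generic residual
perfection \cite{Borger}, and we give a direct proof of the case that we need.
The action is then shown to be trivial for a well chosen prime $\ell$, as in
the work of J.-P. Serre and J. Tate \cite{ST}, and the Milnor formula carries
this conclusion over to all $\ell$.

The local examples which show that the bound is optimal follow the proof of
Theorem \ref{main}. In the last section we make them projective and prove
Theorem \ref{failure}.

\section{Transversal Milnor numbers}\label{transversal}

Let $f\colon X\to S$ be a degeneration. We fix an irreducible component $Z$ of
$\Sigma$, with generic point $\xi$, and we write
\[
r=\dim Z,\qquad m=n-r .
\]
The local ring $\OO_{X,\xi}$ is regular of dimension $m+1$. Since $k$ is
perfect and $f$ is not smooth at $\xi$, the ring $\OO_{X,\xi}/(\pi)$ is not
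regular. Hence $\pi\in\mm_{X,\xi}^2$.

\begin{definition}\label{defmu}
\emph{Coordinates along $Z$} are elements $z=(z_1,\dots,z_r)$ of $\OO_{X,\xi}$
whose residues form a separating transcendence basis of $k(\xi)$ over $k$. They
define a morphism $U\to\A^r_S$ on a neighbourhood $U$ of $\xi$. We set
\[
\mu(Z,z)=\length\Big(\OO_{X,\xi}\big/\Fitt_m\big(\Omega_{U/\A^r_S}\big)_\xi\Big),
\]
where the value $\infty$ is allowed. The \emph{transversal Milnor number}
$\mu(Z)$ is the minimum of $\mu(Z,z)$ over all coordinates along $Z$.
\end{definition}

Coordinates along $Z$ exist because $k$ is perfect. Let us fix them. Let $k'$
be a separable closure of $k(\xi)$, which is also a separable closure of
$k(z_1,\dots,z_r)$, and let $\bar\xi$ be the corresponding geometric point.
Denote by $\OO'$ the strict henselization of $\OO[z_1,\dots,z_r]_{(\pi)}$ with
residue field $k'$. It is a discrete valuation ring with uniformizer $\pi$. We
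write $K'$ for its fraction field, $S'=\Spec\OO'$, and
\[
f'\colon X'=U\times_{\A^r_S}S'\longrightarrow S' .
\]
The point $\bar\xi$ defines a $k'$-rational point $\xi'$ of the special fibre
of $f'$. Since $S'\to\A^r_S$ is a limit of \'etale morphisms, $X'$ is regular
and flat over $S'$, and the strict henselizations of $X$ at $\bar\xi$ and of
$X'$ at $\xi'$ are the same ring $A$.

\begin{lemma}\label{normalform}
There is a power series $g\in(x_0,\dots,x_m)^2$ such that
\[
\widehat A\cong\widehat{\OO'}[[x_0,\dots,x_m]]/(\pi-g).
\]
The number $\mu(Z,z)$ is the colength of
$(\partial g/\partial x_0,\dots,\partial g/\partial x_m)$ in $\widehat A$, so
it is at least $1$. If it is finite, then $\xi'$ is the only point of some
neighbourhood of $\xi'$ at which $f'$ is not smooth.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_m$ generate the maximal ideal of $A$. The rings $\OO'$ and $A$
have the same residue field, so $\widehat{\OO'}[[x_0,\dots,x_m]]\to\widehat A$
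is surjective. As $\pi\in\mm_A^2$, the kernel contains an element $\pi-g$ with
$g\in(x_0,\dots,x_m)^2$. The quotient by this element is a regular local ring
of dimension $m+1=\dim A$, so $\pi-g$ generates the kernel.

The Fitting ideal of Definition \ref{defmu} is therefore generated in
$\widehat A$ by the partial derivatives of $g$, and these lie in the maximal
ideal. Near $\xi'$, this Fitting ideal defines the locus where $f'$ is not
smooth. If it has finite colength, the closed point $\xi'$ is isolated in that
locus.
\end{proof}

When $r=0$ there are no coordinates to choose, and $\mu(Z)$ is the Milnor
number of \cite{SGA7}. We shall use the following results about this case. We
recall that the Swan conductor $\Sw(V)$ of a finite-dimensional Galois
representation $V$ over $\F_\ell$ is a non-negative integer, which is zero if
and only if the wild inertia group acts trivially.

\begin{theorem}[\textit{cf.} \cite{SGA7,Illusie,Orgogozo,BP}]\label{isolated}
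Let $T$ be the spectrum of a complete discrete valuation ring with
algebraically closed residue field of characteristic $p$. Let $h\colon W\to T$
be flat of finite type and of relative dimension $m$, with $W$ regular. Assume
that $h$ is smooth outside one closed point $w$ of the special fibre, with
Milnor number $\mu$. Then, for every prime $\ell\neq p$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R\Phi_h(\F_\ell)_w$ has a single cohomology group $V_\ell$, in degree
$m$;
\item $\dim V_\ell$ does not depend on $\ell$;
\item $\dim V_\ell+\Sw(V_\ell)=\mu$.
\end{enumerate}
\end{theorem}

Statement (i) is \cite[Corollaire 2.10]{Illusie}. For (ii), it is shown in
\cite{Orgogozo} that such a singularity occurs as the only non-smooth point of
a flat projective $T$-scheme. Then $(-1)^m\dim V_\ell$ is the difference
between the Euler characteristics of the geometric generic and special fibres,
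and these do not depend on $\ell$. Statement (iii) is the Deligne--Milnor
formula \cite{SGA7,BP}. It is usually stated over $\mathbb Q_\ell$. By (i), the
vanishing cycles over $\Z_\ell$ form a free module with reduction $V_\ell$, so
the rank and the Swan conductor are the same in the two versions.

\section{Vanishing cycles along a component}

We keep the notation of Section \ref{transversal}. Choose separable closures
$K^s\subset K'^s$ of $K$ and $K'$. Let $G'=\Gal(K'^s/K')$, let $P'\subset G'$
be the wild inertia group, and set
\[
H=\Gal(K'^s/K'K^s).
\]
The next proposition compares the vanishing cycles of $f$ with those of $f'$.

\begin{proposition}[\textit{cf.} {\cite[\S3]{Finitude}}]\label{invariants}
The group $H$ is contained in $P'$. For every $i$ and every prime $\ell\neq p$
we have
\[
R^i\Phi_f(\F_\ell)_{\bar\xi}\cong\big(R^i\Phi_{f'}(\F_\ell)_{\xi'}\big)^H .
\]
\end{proposition}

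\begin{proof}
The ring $\OO'$ is strictly henselian with uniformizer $\pi$, so the maximal
tamely ramified extension of $K'$ is generated by the roots $\pi^{1/e}$ with
$e$ prime to $p$. These lie in $K^s$. Hence $H\subset P'$, and $H$ is a pro-$p$
group.

Every finite separable extension of $K$ is defined by an Eisenstein polynomial,
which is still an Eisenstein polynomial over $\OO'$. Therefore
$K'\otimes_KK^s=K'K^s$, and
\[
A\otimes_\OO K^s=A\otimes_{\OO'}K'K^s .
\]
It follows that
\[
\Spec(A\otimes_{\OO'}K'^s)\longrightarrow\Spec(A\otimes_\OO K^s)
\]
is a profinite \'etale Galois covering with group $H$. By definition, the
cohomology of its source is the stalk of the nearby cycles of $f'$ at $\xi'$,
and the cohomology of its target is the stalk of the nearby cycles of $f$ at
$\bar\xi$.

Taking $H$-invariants is exact on discrete $\F_\ell[H]$-modules, because
$\ell\neq p$. So the Hochschild--Serre spectral sequence identifies the
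cohomology of the target with the invariant part of the cohomology of the
source. Dividing by the constants in degree $0$ gives the statement.
\end{proof}

\section{Generic slices}\label{slices}

If $r>0$ the field $k'$ is not perfect, so Theorem \ref{isolated} does not
apply to $f'$. We now construct a base change to which it does apply.
Geometrically, we cut $X$ by the equations $z_i=b_i$, where the constants $b_i$
are generic modulo $\pi^2$ and not only modulo $\pi$.

Let $\OO_0\supset\OO'$ be a complete discrete valuation ring with uniformizer
$\pi$ whose residue field $k_0$ is an algebraic closure of $k'$. Take
indeterminates $w_1,\dots,w_r$, and let
\[
\OO_1\supset\OO_0[w_1,\dots,w_r]_{(\pi)}
\]
be a complete discrete valuation ring with uniformizer $\pi$ and algebraically
closed residue field $k_1$. Such extensions exist by
\cite[Theorem 29.1]{Matsumura}. We write $K_1$ for the fraction field of
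$\OO_1$, and we denote residues by a bar.

Since $\OO_1$ is henselian, there is a unique local $\OO$-homomorphism
\[
\iota\colon\OO'\longrightarrow\OO_1,\qquad \iota(z_i)=z_i+\pi w_i,
\]
which induces the inclusion $k'\subset k_1$. The derivations
$\partial/\partial z_i$ extend to $\OO'$, and for every $a\in\OO'$ we have
\begin{equation}\label{taylor}
\iota(a)\equiv a+\pi\sum_{i=1}^r\frac{\partial a}{\partial z_i}\,w_i
\pmod{\pi^2}.
\end{equation}
Indeed, both sides are ring homomorphisms $\OO'\to\OO_1/(\pi^2)$. They agree on
$\OO[z_1,\dots,z_r]$ and modulo $\pi$, and $\OO'$ is formally \'etale over
$\OO[z_1,\dots,z_r]$.

Let $G_1$ be the absolute Galois group of $K_1$ and $P_1$ its wild inertia
group. An extension of $\iota$ to the separable closures gives a homomorphism
$G_1\to G'$.

\begin{lemma}[\textit{cf.} \cite{Borger}]\label{surjective}
The homomorphism $G_1\to G'$ is surjective, and it maps $P_1$ onto $P'$.
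\end{lemma}

\begin{proof}
For the first claim we have to show that a finite separable extension $L$ of
$\iota(K')$ contained in $K_1$ is trivial. Let $\OO_L=L\cap\OO_1$. As $\OO'$ is
henselian, $\OO_L$ is the integral closure of $\iota(\OO')$ in $L$, and it is a
finite free module over $\iota(\OO')$. The element $\pi$ is a uniformizer of
$\OO_L$. So the degree of $L$ is $[k_L:k']$, where $k_L\subset k_0$ is the
residue field of $\OO_L$.

Suppose that $k_L\neq k'$. This extension is purely inseparable, so there are
$y\in\OO_L$ and $a\in\OO'$ with $\bar y\notin k'$ and $\bar y^p=\bar a$. Then
$\bar a$ is not a $p$-th power in $k'$. Since $\bar z_1,\dots,\bar z_r$ is a
$p$-basis of $k'$, some derivative $\partial\bar a/\partial z_i$ is not zero.

Choose $y_0\in\OO_0$ with $\bar y_0=\bar y$. Since $p\in\pi\OO$, the congruence
$y\equiv y_0\pmod\pi$ implies $y^p\equiv y_0^p\pmod{\pi^2}$. Consider
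\[
c=\frac{y^p-\iota(a)}{\pi}\in\OO_L,\qquad
c_0=\frac{y_0^p-a}{\pi}\in\OO_0 .
\]
By \eqref{taylor},
\[
\bar c=\bar c_0-\sum_{i=1}^r\frac{\partial\bar a}{\partial z_i}\,\bar w_i .
\]
The elements $\bar c$, $\bar c_0$ and $\partial\bar a/\partial z_i$ belong to
$k_0$, while the $\bar w_i$ are algebraically independent over $k_0$. This is a
contradiction.

Finally, $P_1$ and $P'$ are the unique Sylow pro-$p$ subgroups of $G_1$ and
$G'$, and a surjection of profinite groups maps a Sylow subgroup onto a Sylow
subgroup.
\end{proof}

\begin{proposition}\label{slice}
Assume that $\mu(Z,z)$ is finite. For every prime $\ell\neq p$, the complex
$R\Phi_{f'}(\F_\ell)_{\xi'}$ has a single cohomology group $V_\ell$, in degree
$m$. Its dimension $\rho$ is positive and independent of $\ell$, and
\begin{equation}\label{dm}
\rho+\Sw_{G_1}(V_\ell)=\mu(Z,z).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{normalform}, we may shrink $X'$ so that $f'$ is smooth outside
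$\xi'$. Let $f_1\colon X_1\to\Spec\OO_1$ be the base change of $f'$ by $\iota$.
Since $\xi'$ is a rational point, there is a single point $\xi_1$ above it, and
$f_1$ is smooth outside $\xi_1$. The completed local ring at $\xi_1$ is
\[
\OO_1[[x_0,\dots,x_m]]/(\pi-\iota(g)).
\]
It is regular, because $\pi$ is a uniformizer of $\OO_1$. So $X_1$ is regular.

The Jacobian algebra of $f_1$ at $\xi_1$ is obtained from that of $f'$ at
$\xi'$ by tensoring with $\OO_1$. This preserves the length, since $\iota$ is
flat and $\OO_1/(\pi)$ is a field. Hence the Milnor number of $f_1$ is
$\mu(Z,z)$.

Vanishing cycles commute with any surjective base change between spectra of
strictly henselian discrete valuation rings \cite[3.7]{Finitude}. So we have a
$G_1$-equivariant isomorphism
\[
R\Phi_{f'}(\F_\ell)_{\xi'}\cong R\Phi_{f_1}(\F_\ell)_{\xi_1},
\]
and we apply Theorem \ref{isolated} to $f_1$. If $\rho$ were zero, the Swan
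conductor would be zero too, and \eqref{dm} would contradict $\mu(Z,z)\geq1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose coordinates $z$ along $Z$ with $\mu(Z,z)=\mu(Z)<p$, and let $V_\ell$ and
$\rho$ be as in Proposition \ref{slice}.

By Dirichlet's theorem there is a prime $\ell_0\neq p$ which is a primitive
root modulo $p$. Suppose that $P_1$ acts non-trivially on $V_{\ell_0}$. Then
$\Sw_{G_1}(V_{\ell_0})\geq1$, and $p$ divides
\[
\#\GL_\rho(\F_{\ell_0})=\ell_0^{\rho(\rho-1)/2}\prod_{i=1}^\rho(\ell_0^i-1).
\]
As $\ell_0$ has order $p-1$ modulo $p$, this forces $\rho\geq p-1$. Now
\eqref{dm} gives $\mu(Z)\geq p$, against the hypothesis. Hence
$\Sw_{G_1}(V_{\ell_0})=0$ and $\rho=\mu(Z)$.

Let $\ell\neq p$ be any prime. Since $\rho$ does not depend on $\ell$,
\eqref{dm} gives $\Sw_{G_1}(V_\ell)=0$, so $P_1$ acts trivially on $V_\ell$. By
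Lemma \ref{surjective}, so does $P'$, and therefore so does its subgroup $H$.
Proposition \ref{invariants} now shows that $R\Phi_f(\F_\ell)_{\bar\xi}$ has
the single cohomology group $V_\ell$, in degree $m$, of dimension $\mu(Z)$.
\end{proof}

The following examples show that the hypothesis $\mu(Z)<p$ is needed. In all of
them $z$ is the coordinate of the multiplicative group $\Gm$ over $S$, and
$\Lambda=\F_\ell$ with $\ell\neq p$. We consider the affine hypersurfaces
\begin{align*}
Y_0&=\{zx^p=\pi\}\subset\A^1\times\Gm,\\
Y_1&=\{v^{p+1}=zx^p-\pi\}\subset\A^2\times\Gm,\\
Y_2&=\{uv=zx^p-\pi\}\subset\A^3\times\Gm.
\end{align*}
They are flat over $S$. The partial derivatives with respect to $z$, $u$ and
$v$ show that each of them is smooth over $S$ outside the curve
$Z\cong\mathbb G_{m,k}$ on which $\pi$ and all the coordinates other than $z$
vanish. Along $Z$ each equation is $\pm\pi$ modulo the square of the ideal of
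$Z$. So each $Y_i$ is a degeneration with critical locus $Z$.

We use three standard properties of vanishing cycles. They vanish for smooth
morphisms, they commute with proper direct images, and they are unchanged by a
finite extension of $\OO$ or by a universal homeomorphism.

\begin{example}\label{ex0}
The degeneration $Y_0$ has no vanishing cycles. Let $\OO''=\OO[t]/(t^p-\pi)$,
and consider the finite morphism
\[
\mathbb G_{m,\OO''}\longrightarrow Y_0\otimes\OO'',\qquad
y\longmapsto(x,z)=(ty,\,y^{-p}).
\]
It is an isomorphism on the generic fibres. On the reduced special fibres it is
$y\mapsto y^{-p}$, which is radicial and surjective. So it is a universal
homeomorphism whose source is smooth over $\OO''$.
\end{example}

The special fibre of $Y_0$ is not reduced. That of $Y_1$ is reduced, and that
of $Y_2$ is normal.

\begin{example}\label{ex1}
The degeneration $Y_1$ has no vanishing cycles. If $K$ has characteristic $p$,
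the projection $(v,z)\colon Y_1\to\A^1\times\Gm$ is a universal homeomorphism
onto a smooth $S$-scheme, and we are done.

Assume that $K$ has characteristic $0$, and consider the family of plane curves
\[
q\colon\overline Y_1=\{v^{p+1}=y(zx^p-\pi y^p)\}\subset\PP^2\times\Gm
\longrightarrow\Gm .
\]
It is smooth along the section $\{y=0\}$. So the vanishing cycles of
$\overline Y_1$ are supported on $Z$, which $q$ maps isomorphically onto
$\mathbb G_{m,k}$. It is therefore enough to prove that
$R\Phi(R^iq_*\Lambda)=0$ for all $i$.

The morphism $q$ is proper and flat, and its fibres are geometrically integral
curves. Hence $R^0q_*\Lambda$ and $R^2q_*\Lambda$ are constant, and they have
no vanishing cycles. In characteristic $p$ the curve $v^{p+1}=zyx^p$ is
universally homeomorphic to $\PP^1$ by means of $v/y$. So $R^1q_*\Lambda$ is
zero on the special fibre, and it remains to see that its nearby cycles are
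zero.

Over $K^s$ the finite morphism $\nu\colon Y_0\to\Gm$ is an \'etale Galois
covering with group $\mu_p$. Write $x_0$ for the coordinate on $Y_0$, so that
$zx_0^p=\pi$. After pulling back by $\nu$, the substitution $x=x_0w$ turns $q$
into the constant family with fibre
\[
C=\{v^{p+1}=\pi y(w^p-y^p)\}.
\]
The group $\mu_p$ acts on $C$ by scaling $w$, and $C/\mu_p=\PP^1$ with
coordinate $v/y$. Thus $H^1(C,\Lambda)^{\mu_p}=0$, and over $K^s$ we have
\[
R^1q_*\Lambda=\big(H^1(C,\Lambda)\otimes\nu_*\Lambda\big)^{\mu_p}.
\]
The morphism $\nu$ is an isomorphism on the reduced special fibres. By Example
\ref{ex0}, the natural map $\Lambda\to R\Psi(\nu_*\Lambda)$ is then an
isomorphism, and in particular $\mu_p$ acts trivially on $R\Psi(\nu_*\Lambda)$.
Since $p$ is invertible in $\Lambda$, we get
\[
R\Psi(R^1q_*\Lambda)=H^1(C,\Lambda)^{\mu_p}\otimes\Lambda=0 .
\]
\end{example}

\begin{example}\label{ex2}
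The degeneration $Y_2$ has no vanishing cycles, and $\mu(Z)=p$. Let
$M=\A^2\times\Gm$, with coordinates $(u,x,z)$, and let
$b\colon\widetilde M\to M$ be the blow-up of
$N=\{u=0,\ zx^p=\pi\}\cong Y_0$. One chart of $\widetilde M$ is $Y_2$. The
other is $\{u=(zx^p-\pi)u'\}$, which is smooth over $S$. So the vanishing
cycles of $\widetilde M$ are supported on $Z$, and $b$ restricts to a closed
immersion on $Z$.

The morphism $b$ is an isomorphism outside $N$, and $b^{-1}(N)=N\times\PP^1$.
Hence the only non-zero direct images of $\Lambda$ are
\[
R^0b_*\Lambda=\Lambda_M,\qquad R^2b_*\Lambda=\Lambda_N(-1).
\]
The first has no vanishing cycles because $M$ is smooth, and the second has
none by Example \ref{ex0}. Thus $Rb_*R\Phi(\Lambda)=0$, and so
$R\Phi(\Lambda)=0$ on $\widetilde M$.

To compute $\mu(Z)$, take $\zeta=z-x$ as coordinate along $Z$. The equation
becomes $\pi=\zeta x^p+x^{p+1}-uv$, and the relative Jacobian ideal is
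\[
\big(u,\ v,\ p\zeta x^{p-1}+(p+1)x^p\big).
\]
The quotient of the local ring at the generic point of $Z$ by $(u,v)$ is a
discrete valuation ring with uniformizer $x$, in which $\pi$ has valuation $p$.
Since $p\in\pi\OO$, the term $p\zeta x^{p-1}$ has valuation at least $2p-1>p$.
Hence $\mu(Z,\zeta)=p$. Theorem \ref{main} excludes $\mu(Z)<p$, so $\mu(Z)=p$.
\end{example}

\begin{remark}
At every point of $Z$ in these examples, $\pi$ lies in the square of the
maximal ideal, and yet every element of $\Gal(K^s/K)$ has Lefschetz number $1$
on the nearby cycles. We do not classify the components with $\mu(Z)\geq p$
that carry no vanishing cycles. When $\mu(Z)$ is finite, Propositions
\ref{invariants} and \ref{slice} show that the generic stalk vanishes exactly
when $V_\ell^H=0$.
\end{remark}

\section{Applications}

We first state the smoothness criterion which replaces Theorem \ref{acampo}. It
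needs only one prime $\ell$.

\begin{corollary}\label{criterion}
Let $f\colon X\to S$ be a degeneration such that $R\Phi_f(\F_\ell)=0$ for some
prime $\ell\neq p$. Then every irreducible component $Z$ of the critical locus
satisfies $\dim Z\geq1$ and $\mu(Z)\geq p$. In particular, $f$ is smooth if
$n=1$ and $X_k$ is reduced, or if $n=2$ and $X_k$ is normal.
\end{corollary}

\begin{proof}
An isolated critical point has vanishing cycles by Theorem \ref{isolated}, and
a component with $\mu(Z)<p$ has vanishing cycles by Theorem \ref{main}. In the
two particular cases the critical locus is finite.
\end{proof}

Our second application is the construction of the projective degenerations of
Theorem \ref{failure}. We replace the invertible function $z$ by a
$\mu_p$-torsor over an elliptic curve. The use of infinitesimal subgroups of
elliptic curves to produce multiple and cuspidal fibres is classical (see, for
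instance, \cite{BM}). In characteristic $0$, the examples of \cite{CK} are also
obtained as quotients of products.

\begin{lemma}\label{ruledsurface}
There are an elliptic curve $E$ over $S$, a line bundle $L$ on $E$ with
projective completion $P\to E$, and a morphism $w\colon P\to\PP^1_S$ which
sends $P\setminus L$ to $\infty$, with the following property. Every point of
$E_k$ has a neighbourhood $U\subset E$, with a linear coordinate $x$ on the
fibres of $L|_U$ and an \'etale morphism $z\colon U\to\Gm$, such that $w=zx^p$
on $L|_U$.
\end{lemma}

\begin{proof}
Let $\widetilde E$ be an elliptic curve over $S$ with ordinary special fibre.
The identity component of $\widetilde E[p]$ has an \'etale Cartier dual of
order $p$, so it is isomorphic to $\mu_p$. Put $E=\widetilde E/\mu_p$.

By Kummer theory, the $\mu_p$-torsor $\widetilde E\to E$ is given by a line
bundle $L$ and an isomorphism $\tau\colon L^{\otimes p}\to\OO_E$. Namely, if
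$w$ is the function $s\mapsto\tau(s^{\otimes p})$ on $L$, then
$\widetilde E=\{w=1\}$. In a local trivialization $w=zx^p$ with $z$ invertible,
so $w$ extends to a morphism $P\to\PP^1_S$.

The curve $\widetilde E_k$ is smooth and has local equation $zx^p=1$. The
differential of this equation is $x^p\,dz$, so $dz$ does not vanish on $U_k$.
Hence $z$ is \'etale after shrinking $U$.
\end{proof}

For $c\in\OO$ we denote by $B_c\subset L$ the divisor $\{w=c\}$. It is finite
over $E$, hence closed in $P$. If $c$ is a unit, $B_c$ is smooth over $S$. Near
the special fibre, the pair $(L,B_\pi)$ is locally the pull-back of
$(\A^1\times\Gm,Y_0)$ by the \'etale morphism $(x,z)$.

Below, regularity and the critical locus are computed only near the special
fibre. This is enough, because the schemes are proper over $S$.

\begin{proof}[Proof of Theorem \ref{failure}\,\textup{(i)}]
Let $X$ be the blow-up of $P\times_S\PP^1_S$ along $B_\pi\times\{0\}$. It is
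projective over $S$, of relative dimension $3$, and it is smooth over $S$ away
from the exceptional divisor. Along that divisor it is locally \'etale over the
scheme $\widetilde M$ of Example \ref{ex2}. Hence $X$ is a degeneration with no
vanishing cycles, and its critical locus $Z$ is isomorphic to $E_k$, with
$\mu(Z)\leq p$.

The special fibre is a local complete intersection whose singular locus $Z$ has
codimension $2$, so it is normal. The same properties hold for
$X\times_S\PP^{n-3}_S$, with critical locus $E_k\times\PP^{n-3}_k$. In all
cases Theorem \ref{main} shows that the transversal Milnor number is exactly
$p$.
\end{proof}

For the second part we follow the argument of T. Matsusaka and D. Mumford
\cite{MM}. It rests on a theorem of S. Abhyankar: an exceptional divisor of a
proper birational morphism from a normal scheme to an excellent regular scheme
is ruled over its image (see \cite[VI.1.2]{Kollar}).

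\begin{proof}[Proof of Theorem \ref{failure}\,\textup{(ii)}]
Let $c_0=\pi$, and let $c_1,\dots,c_p$ be units of $\OO$ with pairwise distinct
residues. The plane curve
\[
D=\Big\{V^{p+1}=\prod_{i=0}^p(W-c_iT)\Big\}\subset\PP^2_S
\]
is smooth over $S$, of genus $p(p-1)/2\geq1$. Using $w\colon P\to\PP^1_S$ and
$(W:T)\colon D\to\PP^1_S$, we define
\[
X=P\times_{\PP^1_S}D .
\]
This is a cyclic covering of $P$ of degree $p+1$, which is \'etale outside the
pairwise disjoint divisors $B_{c_0},\dots,B_{c_p}$.

For $i\geq1$ the divisor $B_{c_i}$ is smooth over $S$, so $X$ is smooth over
$S$ above it. Near $B_\pi$ the equation of $X$ is
$v^{p+1}=(zx^p-\pi)\varepsilon$, with $\varepsilon$ a unit. \'Etale locally
$\varepsilon$ is a $(p+1)$-th power, and $X$ is then \'etale over $Y_1$. By
Example \ref{ex1}, $X$ is a projective degeneration with no vanishing cycles.

The special fibre $X_k$ is finite, flat and generically \'etale over $P_k$, so
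it is reduced. It is irreducible, because its equation is an Eisenstein
polynomial along the special fibre of $B_{c_1}$. In particular, $X_K$ is
geometrically integral.

Suppose now that $X_K$ has a smooth proper model $\mathcal X$ over the ring of
integers $\OO''$ of a finite extension $K''$ of $K$. Its special fibre is
smooth and connected, hence irreducible. After enlarging $K''$, we may assume
that there are $t,t'\in\OO''$ with $t^p=t'^{\,p+1}=\pi$. We are going to find
two distinct divisorial valuations of the function field of $X_{K''}$,
extending the valuation of $K''$, whose residue fields are not ruled over $k$.
By Abhyankar's theorem neither of them is exceptional over $\mathcal X$. So
both are defined by the special fibre of $\mathcal X$, which is a
contradiction.

The first valuation is defined by the special fibre $X_k$ of $X\otimes\OO''$.
The morphism $P_k\to E_k\times\PP^1_k$ is finite and surjective, and hence so
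is $X_k\to E_k\times D_k$. Both factors have positive genus, so $X_k$ is not
ruled.

For the second valuation we rescale the fibres of $L$ by $t$, which multiplies
$w$ by $\pi$, and we rescale $v$ by $t'$. This identifies a dense open subset
of $X_{K''}$ with the generic fibre of
\[
\Big\{v^{p+1}=(w-1)\prod_{i=1}^p(\pi w-c_i)\Big\}
\subset(L\times\A^1)\otimes\OO''.
\]
The special fibre of this scheme is the surface $F=\{v^{p+1}=\gamma(w-1)\}$,
with $\gamma\in k^\times$, which is smooth and irreducible. It defines a
divisorial valuation for which the original function $w$ has positive value.
For the first valuation that value is zero, so the two are distinct.

It remains to see that $F$ is not ruled. The generic fibre of $F\to E_k$ is the
affine part of the plane curve
\[
\Gamma=\{v^{p+1}=\gamma y(zx^p-y^p)\}\subset\PP^2_{k(E_k)} .
\]
This curve is regular, since $F$ is smooth and the point at infinity is a
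smooth point. Over an algebraic closure its affine equation is
$v^{p+1}=\gamma(z^{1/p}x-1)^p$, so it is geometrically integral. Its arithmetic
genus is $p(p-1)/2>0$.

Assume that $k(F)=F_0(s)$, with $s$ transcendental over a subfield
$F_0\supset k$. Every rational map from $\PP^1_{F_0}$ to an elliptic curve is
constant, so $k(E_k)\subset F_0$. This extension is algebraic, and $k(E_k)$ is
algebraically closed in $k(F)$ because $\Gamma$ is geometrically integral.
Hence $F_0=k(E_k)$. The regular projective curve $\Gamma$ then has a rational
function field, so it is a projective line. This contradicts the value of its
arithmetic genus.
\end{proof}

\begin{remark}
For the degenerations of Theorem \ref{failure}, the specialization map
$H^*(X_k,\Z_\ell)\to H^*(X_{K^s},\Z_\ell)$ is an isomorphism for every
$\ell\neq p$, and the same is true for every scheme that is smooth and proper
over $X$. So neither these cohomology groups nor the local vanishing cycles of
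a regular model can detect bad reduction in general.
\end{remark}

\end{document}
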